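\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathbb A}
\newcommand{\one}{\mathbf 1}

\title{Strong Szeg\H{o} Limit Theorems for Multi-Bordered and\\ Semi-Framed Toeplitz Determinants by Row and Column Operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the strong Szeg\H{o} limit theorem for two-bordered Toeplitz determinants, which Gharakhloo (2024) obtained by Dodgson condensation and Riemann--Hilbert analysis. The proof consists of triangular row and column operations, Cauchy's inequality, and a bound for the difference of two finite determinants. It applies without change to any number of analytic border symbols, and it gives a smaller error term. The same operations yield the asymptotics of semi-framed Toeplitz determinants.

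\medskip\noindent
\emph{Key words:} strong Szeg\H{o} theorem; bordered Toeplitz determinants; framed Toeplitz determinants; Wiener--Hopf factorization

\noindent
\emph{2020 Mathematics Subject Classification:} 15B05; 15A15; 47B35
\end{abstract}

\tableofcontents

\section{Introduction}

Write $f_j$ or $[f]_j$ for the $j$-th Fourier coefficient of a function $f$ on the unit circle $\T$, and put $\tilde f(z)=f(1/z)$. The Toeplitz matrix and determinant of a symbol $\phi$ are
\[
T_n[\phi]=(\phi_{j-k})_{j,k=0}^{n-1},\qquad D_n[\phi]=\det T_n[\phi].
\]
Given border symbols $\boldsymbol\psi_m=(\psi_1,\dots,\psi_m)$ and $n\ge m+1$, the \emph{multi-bordered} Toeplitz determinant is
\begin{equation}\label{def}
D_n^B[\phi;\boldsymbol\psi_m]=\det\begin{bmatrix}
\phi_0&\cdots&\phi_{n-m-1}&\psi_{1,n-1}&\cdots&\psi_{m,n-1}\\
\phi_{-1}&\cdots&\phi_{n-m-2}&\psi_{1,n-2}&\cdots&\psi_{m,n-2}\\
\vdots&&\vdots&\vdots&&\vdots\\
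\phi_{1-n}&\cdots&\phi_{-m}&\psi_{1,0}&\cdots&\psi_{m,0}
\end{bmatrix}.
\end{equation}
Rows and columns are numbered from $0$ throughout.

For $\rho>1$ let $\A_\rho=\{z:\rho^{-1}<|z|<\rho\}$. We say that $\phi$ is of \emph{Szeg\H{o} type in $\A_\rho$} if it is analytic and zero-free there and has winding number zero on $\T$. It then has an analytic logarithm $\sum_k\lambda_kz^k$ in $\A_\rho$, and $\phi=\phi_-\phi_+$ with
\[
\phi_+(z)=\exp\sum_{k\ge0}\lambda_kz^k\quad(|z|<\rho),\qquad
\phi_-(z)=\exp\sum_{k\ge1}\lambda_{-k}z^{-k}\quad(|z|>\rho^{-1}).
\]
Let $\alpha=\phi_+$ inside $\T$ and $\alpha=1/\phi_-$ outside $\T$. For such symbols the classical strong Szeg\H{o} theorem \cite{Sz,BS,DIK} states that
\begin{equation}\label{szego}
\lim_{n\to\infty}\frac{D_n[\phi]}{G[\phi]^n}=E[\phi],\qquad
G[\phi]=e^{\lambda_0},\qquad E[\phi]=\exp\sum_{k\ge1}k\lambda_k\lambda_{-k}.
\end{equation}

Basor, Ehrhardt, Gharakhloo, Its and Li \cite{BEGIL} extended \eqref{szego} to one border. The next-to-diagonal correlations of the Ising model led them to border symbols $\psi=q_1\phi+q_2$ with
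\begin{equation}\label{q}
q_1=a_0+a_1z+\frac{b_0}{z}+\sum_{j=1}^p\frac{b_jz}{z-c_j},\qquad
q_2=\hat a_0+\hat a_1z+\frac{\hat b_0}{z}+\sum_{j=1}^p\frac{\hat b_j}{z-c_j},
\end{equation}
where $c_j\ne0$ and $|c_j|\ne1$. For such a $\psi$ define
\begin{align}
F[\phi;\psi]&=a_0+b_0\lambda_1+\frac1{G[\phi]}\Bigg(\hat a_0-\hat a_1\lambda_{-1}
+\sum_{|c_j|<1}b_j\alpha(c_j)-\sum_{|c_j|>1}\frac{\hat b_j}{c_j}\alpha(c_j)\Bigg),\label{F}\\
H[\phi;\psi]&=a_1-\sum_{j=1}^p\frac{b_j}{c_j}+a_0\lambda_1+b_0\Big(\lambda_2+\frac{\lambda_1^2}{2}\Big)\notag\\
&\qquad+\frac1{G[\phi]}\Bigg(\hat a_1+\sum_{|c_j|<1}\frac{b_j}{c_j}\alpha(c_j)
-\sum_{|c_j|>1}\frac{\hat b_j}{c_j^2}\alpha(c_j)\Bigg).\label{H}
\end{align}
Gharakhloo proved the following result for two borders.

\begin{Theorem}[{\cite[Section 1.1.1]{G}}]\label{two}
Let $\phi$ be of Szeg\H{o} type in $\A_\rho$. Let each of $\psi_1,\psi_2$ have the form $q_1\phi+q_2$ given by \eqref{q}, with its own parameters, and suppose that no $c_j$ lies in $\A_\rho$. Then, as $n\to\infty$,
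\[
D_n^B[\phi;\psi_1,\psi_2]=G[\phi]^nE[\phi]\left(
\begin{vmatrix}F[\phi;\psi_2]&F[\phi;\psi_1]\\ H[\phi;\psi_2]&H[\phi;\psi_1]\end{vmatrix}
+O(\rho^{-n})\right).
\]
\end{Theorem}

\begin{Remark}
The statement in \cite{G} mentions only that $\phi$ is analytic in $\A_\rho$. The absence of zeros there is implicit in its proof, which continues $1/\phi$ off the circle, and it cannot simply be dropped. For $0<t<1$, take $\phi=(1-tz)(1-t/z)$, $\psi_1=z\phi$ and $\psi_2=\phi$. Then
\begin{equation}\label{example}
D_n^B[\phi;\psi_1,\psi_2]=D_n[\phi]=E[\phi]\big(1-t^{2n+2}\big),
\end{equation}
although $\phi$ is analytic in every $\A_\rho$.
\end{Remark}

The proof in \cite{G} uses Dodgson condensation to pass to determinants with one border. Two of these have the bulk symbol $z\phi$, of winding number one. They are expressed through a second Riemann--Hilbert problem, which is reduced to the one for bi-orthogonal polynomials and then analyzed by steepest descent.

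There are also operator-theoretic approaches to determinants of this kind. Tracy and Widom \cite{TW} treat finitely many altered rows and columns by a Schur complement and the strong convergence $T_n[\phi]^{-1}\to T[\phi]^{-1}$. The operator proof in \cite{BEGIL} for one border rests on the same convergence. This method identifies the limit, but it needs the uniform invertibility of $T_n[\phi]$, the theorem \eqref{szego}, and a separate argument for the error term. More recently, Petrov \cite{P} derived a Fredholm determinant identity for the related ``tilted'' Toeplitz minors, using trace class operators and oblique projections.

\begin{Question}
Can Theorem \ref{two}, error term included, be read directly from the finite matrix \eqref{def}?
\end{Question}

We show that it can. We use no Riemann--Hilbert problem, orthogonal polynomial, condensation identity or infinite-dimensional operator, and we never invert $T_n[\phi]$. The only result quoted is \eqref{szego}, without a rate, and it serves only to name a constant. Appendix \ref{app} shows that \eqref{szego} itself follows from our estimate.

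The ingredients are classical. Multiplying a Toeplitz matrix by the triangular matrices of $1/\phi_\pm$ is a device of Basor and Helton \cite{BH} and of Basor and Widom \cite{BW}. The picture of two ends of a long Toeplitz matrix that decouple is emphasized by Klich and Rajagopal \cite{KR}. Our contribution is to apply the triangular operations to the bordered matrix itself, after which a single Cauchy estimate controls the bulk, the borders and the rate together.

\subsection{An outline of main results}

\subsubsection{Strong Szeg\H{o} limit theorem for multi-bordered Toeplitz determinants}

Section \ref{sec2} proves the following theorem and deduces Theorem \ref{two} from it.

\begin{Theorem}\label{main}
Let $\phi$ be of Szeg\H{o} type in $\A_\rho$, and let $\psi_1,\dots,\psi_m$ be analytic in $\A_\rho$. For every $r$ with $1<r<\rho$,
\[
D_n^B[\phi;\boldsymbol\psi_m]=G[\phi]^nE[\phi]\big(J+O(r^{-2n})\big),\qquad
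J=\det_{1\le i,\ell\le m}\left(\frac{[\psi_\ell/\phi_-]_{m-i}}{G[\phi]}\right).
\]
\end{Theorem}

The form of $J$ is the one that the Schur complement method of \cite{TW,BEGIL} leads to. Example \eqref{example}, with $\rho=1/t$, shows that the error need not be smaller than a constant times $\rho^{-2n}$.

\subsubsection{Strong Szeg\H{o} limit theorems for semi-framed Toeplitz determinants}

The four \emph{semi-framed} determinants of \cite{G} are obtained by adding to $T_n[\phi]$ a last column and a last row that meet in the corner entry $a$. For $0\le j,k<n$ the added entries are
\[
\begin{array}{l|cccc}
&\mathscr E_{n+1}&\mathscr G_{n+1}&\mathscr H_{n+1}&\mathscr L_{n+1}\\ \hline
\text{last column, row }j&\psi_{n-1-j}&\psi_j&\psi_j&\psi_{n-1-j}\\
\text{last row, column }k&\eta_{n-1-k}&\eta_k&\eta_{n-1-k}&\eta_k
\end{array}
\]
Section \ref{sec3}, which is not needed for Theorem \ref{two}, proves the following.

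\begin{Theorem}\label{semi}
Let $\phi$ be of Szeg\H{o} type in $\A_\rho$, let $\psi,\eta$ be analytic in $\A_\rho$, and let $1<r<\rho$. Put
\[
S(\psi,\eta)=\sum_{i\ge0}\big[\psi/\widetilde{\phi_+}\big]_i\,[\eta/\phi_-]_i .
\]
Then each of the four determinants equals $G[\phi]^nE[\phi]\big(a-s+O(r^{-n})\big)$, where $s=S(\psi,\eta)$ for $\mathscr E_{n+1}$, $s=S(\eta,\psi)$ for $\mathscr G_{n+1}$, and $s=0$ for $\mathscr H_{n+1}$ and $\mathscr L_{n+1}$.
\end{Theorem}

This covers both classes of frame symbols in \cite[Section 1.1.3]{G}. For the second class it supplies a term that is missing there; see Remark \ref{compare}.

\section{Multi-bordered Toeplitz determinants}\label{sec2}

For a square matrix $X$ put $\|X\|=\sum_{j,k}|X_{jk}|$. We use a standard inequality, familiar from von Koch's theory of infinite determinants.

\begin{Lemma}\label{lip}
$|\det X-\det Y|\le\|X-Y\|\exp\big(\|X-I\|+\|Y-I\|\big)$.
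\end{Lemma}

\begin{proof}
By the Leibniz formula, the modulus of a determinant is at most the product of the $\ell^1$ norms of its rows. Pass from $X$ to $Y$ one row at a time. The change at step $j$ is a determinant whose $j$-th row is that of $Y-X$. Any other row $i$ comes from $X$ or from $Y$, so its norm is at most $e^{x_i+y_i}$, where $x_i$ and $y_i$ are the norms of row $i$ of $X-I$ and $Y-I$. Now sum over $j$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Dividing $\phi$ and all the $\psi_\ell$ by $G[\phi]$ divides $D_n^B$ by $G[\phi]^n$ and leaves $E[\phi]$ and $J$ unchanged. We therefore assume $G[\phi]=1$. Write
\[
u=\frac1{\phi_-}=\sum_{i\ge0}u_{-i}z^{-i},\qquad
v=\frac1{\phi_+}=\sum_{i\ge0}v_iz^i,\qquad u_0=v_0=1,
\]
and let $u^{(j)}$ and $v^{(j)}$ be the partial sums over $0\le i\le j$. Fix $R$ with $r<R<\rho$. In this subsection $C$ denotes constants that depend only on $m$, $r$, $R$ and on upper bounds for the finite quantities
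\begin{equation}\label{data}
\sum_{i\ge0}|u_{-i}|R^i,\qquad \sum_{i\ge0}|v_i|R^i,\qquad
\max_{|z|=R}|\phi|,\qquad \max_{|z|=R}|\psi_\ell|.
\end{equation}

\begin{Proposition}\label{key}
For all $n\ge m+1$ we have $\big|D_n^B[\phi;\boldsymbol\psi_m]-J\,D_{n-m}[\phi]\big|\le Cr^{-2n}$.
\end{Proposition}

\begin{proof}
Put $N=n-m$.

\emph{Step 1: row and column operations.}
In \eqref{def}, replace each row $j$ by $\sum_{i=0}^ju_{-i}\cdot(\text{row }j-i)$. Then replace each column $k<N$ by $\sum_{i=0}^kv_i\cdot(\text{column }k-i)$. The resulting matrix $M$ has entries
\[
M_{jk}=\big[u^{(j)}f^{(k)}\big]_{k-j},\qquad
f^{(k)}=\begin{cases}\phi\,v^{(k)},&k<N,\\ z^{\ell-m}\psi_\ell,&k=N-1+\ell,\quad 1\le\ell\le m.\end{cases}
\]
We have multiplied on the left by a lower unitriangular matrix and on the right by an upper unitriangular matrix. This preserves all leading principal minors. Hence $\det M=D_n^B[\phi;\boldsymbol\psi_m]$, and the leading $N\times N$ block of $M$ has determinant $D_N[\phi]$.

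\emph{Step 2: removing the truncation of $u$.}
Let $M^\circ_{jk}=[uf^{(k)}]_{k-j}$. For $k<N$, the function $uf^{(k)}=\phi_+v^{(k)}$ is analytic in $|z|<\rho$ and equals $1+O(z^{k+1})$ at the origin. Since $k-j\le k$, it follows that
\begin{equation}\label{delta}
M^\circ_{jk}=\delta_{jk}\qquad(k<N).
\end{equation}
For $k=N-1+\ell$ we have $M^\circ_{jk}=[\psi_\ell/\phi_-]_{n-1-j}$, so the lower right $m\times m$ block of $M^\circ$ has determinant $J$.

Form $M'$ from the first $N$ rows of $M$ and the last $m$ rows of $M^\circ$. By \eqref{delta}, $M'$ is block triangular, and so $\det M'=D_N[\phi]\,J$.

\emph{Step 3: the estimate.}
On the circle $|z|=R$ we have $|u|\le C$, $|f^{(k)}|\le C$, and
\[
|u-u^{(j)}|\le\sum_{i>j}|u_{-i}|R^{-i}\le R^{-2j}\sum_{i>j}|u_{-i}|R^{i}\le CR^{-2j}.
\]
Cauchy's inequality $|[h]_i|\le R^{-i}\max_{|z|=R}|h|$, valid for every integer $i$, gives
\begin{equation}\label{cauchy}
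|M^\circ_{jk}|\le CR^{j-k},\qquad |M_{jk}-M^\circ_{jk}|\le CR^{-j-k}.
\end{equation}
For a matrix $X$ put $\widehat X_{jk}=r^{k-j}X_{jk}$. This is a diagonal conjugation, so it preserves determinants. By \eqref{delta} and \eqref{cauchy},
\[
\|\widehat{M^\circ}-I\|\le m+C\sum_{k=N}^{n-1}\sum_{j=0}^{n-1}(r/R)^{k-j}\le C,
\]
because the outer sum has $m$ terms and $k-j>-m$. Also, for each row $j$,
\[
\sum_k\big|\widehat M_{jk}-\widehat{M^\circ}_{jk}\big|\le C(rR)^{-j}\sum_{k\ge0}(r/R)^k\le Cr^{-2j}.
\]
Summing over $j$ gives $\|\widehat M-I\|\le C$ and $\|\widehat{M'}-I\|\le C$. Summing over $j\ge N$ only gives $\|\widehat M-\widehat{M'}\|\le Cr^{-2n}$. Lemma \ref{lip} now yields $|\det M-\det M'|\le Cr^{-2n}$.
\end{proof}

Apply the proposition with $m=1$ and $\psi_1=\phi$. Then $D_n^B=D_n[\phi]$ and $J=[\phi_+]_0=1$, so $|D_n[\phi]-D_{n-1}[\phi]|\le Cr^{-2n}$. Hence $D_n[\phi]$ has a limit $L[\phi]$, and
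\begin{equation}\label{rate}
|D_n[\phi]-L[\phi]|\le Cr^{-2n}.
\end{equation}
By \eqref{szego}, or by Appendix \ref{app}, $L[\phi]=E[\phi]$, which is nonzero. Inserting \eqref{rate} in Proposition \ref{key} proves Theorem \ref{main}. \qed

\subsection{Proof of Theorem \ref{two}}

The borders are analytic in $\A_\rho$, so Theorem \ref{main} applies with $m=2$ and $r=\sqrt\rho$, and gives the error $O(\rho^{-n})$. With $G=G[\phi]$, it remains to check that for $\psi=q_1\phi+q_2$,
\begin{equation}\label{FH}
[\psi/\phi_-]_0=G\,F[\phi;\psi],\qquad [\psi/\phi_-]_1=G\,H[\phi;\psi].
\end{equation}
Indeed, $J$ is then $H[\phi;\psi_1]F[\phi;\psi_2]-H[\phi;\psi_2]F[\phi;\psi_1]$, which is the determinant in Theorem \ref{two}.

We have $\psi/\phi_-=q_1\phi_++q_2/\phi_-$, where
\[
\phi_+=G\big(1+\lambda_1z+(\lambda_2+\tfrac12\lambda_1^2)z^2+\cdots\big),\qquad
1/\phi_-=1-\lambda_{-1}z^{-1}+\cdots.
\]
If $h_+$ is analytic for $|z|\le1$, and $h_-$ is analytic for $|z|\ge1$ including infinity, the residue theorem gives
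\begin{equation}\label{res}
\Big[\frac{h_+}{z-c}\Big]_i=\frac{h_+(c)}{c^{i+1}}\one_{|c|<1}\quad(i<0),\qquad
\Big[\frac{h_-}{z-c}\Big]_i=-\frac{h_-(c)}{c^{i+1}}\one_{|c|>1}\quad(i\ge0).
\end{equation}
Using also $\frac1{z-c}=\frac1c\big(\frac z{z-c}-1\big)$ in the fourth row, we obtain
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
\psi&[\psi/\phi_-]_0&[\psi/\phi_-]_1\\ \hline
\phi&G&G\lambda_1\\
z\phi&0&G\\
\phi/z&G\lambda_1&G(\lambda_2+\frac12\lambda_1^2)\\
z\phi/(z-c)&\alpha(c)\one_{|c|<1}&c^{-1}\big(\alpha(c)\one_{|c|<1}-G\big)\\
1&1&0\\
z&-\lambda_{-1}&1\\
1/z&0&0\\
1/(z-c)&-c^{-1}\alpha(c)\one_{|c|>1}&-c^{-2}\alpha(c)\one_{|c|>1}
\end{array}
\]
Adding the rows with the coefficients from \eqref{q}, and comparing with \eqref{F} and \eqref{H}, gives \eqref{FH}. \qed

\section{Semi-framed Toeplitz determinants}\label{sec3}

\subsection{Proof of Theorem \ref{semi}}

Transposition gives $\mathscr L_{n+1}[\phi;\psi,\eta;a]=\mathscr H_{n+1}[\tilde\phi;\eta,\psi;a]$, and $G$ and $E$ are unchanged by $\phi\mapsto\tilde\phi$. Transposing and then reversing the first $n$ rows and columns gives $\mathscr G_{n+1}[\phi;\psi,\eta;a]=\mathscr E_{n+1}[\phi;\eta,\psi;a]$. So it suffices to treat $\mathscr E$ and $\mathscr H$. Dividing the first $n$ rows by $G[\phi]$ leaves $S(\psi,\eta)$ unchanged, so we may assume $G[\phi]=1$.

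Transpose the matrix, and apply the operations of Step 1 to its first $n$ rows and columns. The result is $\left[\begin{smallmatrix}A&x\\ y^{\mathsf T}&a\end{smallmatrix}\right]$, where $A_{jk}=[u^{(j)}\phi v^{(k)}]_{k-j}$ and
\[
x_j=\sum_{i=0}^ju_{-i}\eta_{n-1-j+i},\qquad
y_k=\sum_{i=0}^kv_i\psi_{n-1-k+i}\ \ \text{for }\mathscr E,\qquad
y_k=\sum_{i=0}^kv_i\psi_{k-i}\ \ \text{for }\mathscr H.
\]
Here $\det A=D_n[\phi]$, and $A_{jk}-\delta_{jk}=O(R^{-j-k})$ by \eqref{delta} and \eqref{cauchy}. For $i\ge0$ the coefficients $u_{-i},v_i,\psi_i,\eta_i$ are $O(R^{-i})$. Therefore
\[
x_j=[u\eta]_{n-1-j}+O(R^{-n-j})=O(R^{j-n}).
\]
For $\mathscr E$ we have likewise $y_k=[\tilde v\psi]_{n-1-k}+O(R^{-n-k})=O(R^{k-n})$, so $y^{\mathsf T}x=S(\psi,\eta)+O(nR^{-2n})$. For $\mathscr H$ we have $y_k=O((k+1)R^{-k})$, so $y^{\mathsf T}x=O(n^2R^{-n})$. In both cases $y$ is bounded in $\ell^1$ and $y^{\mathsf T}x=s+O(r^{-n})$.

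Subtract $\sum_{k<n}x_k\cdot(\text{column }k)$ from the last column. The corner becomes $a-y^{\mathsf T}x$. The entries above it become $(I-A)x$, whose $\ell^1$ norm is
\[
O\Big(\sum_{j,k<n}R^{-j-k}R^{k-n}\Big)=O(nR^{-n}).
\]
The matrix stays within bounded $\|\cdot\|$-distance of $I$. By Lemma \ref{lip}, replacing $(I-A)x$ by zero changes the determinant by $O(nR^{-n})$, and the determinant then becomes $(a-y^{\mathsf T}x)D_n[\phi]$. Now use \eqref{rate}. \qed

\begin{Remark}\label{compare}
Since $S$ is bilinear, the frame symbols of \cite[Section 1.1.3]{G} reduce to two cases. Put $\kappa=\alpha(c)/\big(\alpha(1/d)(1-cd)\big)$.

For $\psi=1/(z-d)$ and $\eta=1/(z-c)$, the second formula in \eqref{res} gives
\[
-S(\psi,\eta)=\kappa\,\one_{|c|>1,\,|d|>1},
\]
in agreement with \cite{G}.

For $\psi=\tilde\phi/(z-d)$ and $\eta=\phi/(z-c)$, extend the sum defining $S$ to all integers $i$. The full sum is $[\tilde\psi\eta/\phi]_0$, and the terms with $i<0$ are given by the first formula in \eqref{res}. Hence
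\[
-S(\psi,\eta)=\kappa\,\one_{|c|<1,\,|d|<1}-[\tilde\psi\eta/\phi]_0 .
\]
The last term, and its counterpart for $\mathscr G$, are absent from the formulas stated in \cite{G}. They are needed. For $\phi=1$ and $c=d=\frac12$ the last column is $(0,\dots,0,a)^{\mathsf T}$, so $\mathscr E_{n+1}=a$, whereas $a+\kappa=a+\frac43$.
\end{Remark}

\appendix
\section{The value of the Szeg\H{o} constant}\label{app}

We deduce $L[\phi]=E[\phi]$ from Proposition \ref{key} and \eqref{rate}, neither of which used \eqref{szego}. The plan is the classical one of computing the constant for special symbols and then approximating, as in Szeg\H{o}'s own proof \cite{Sz}. We keep the normalization $G[\phi]=1$.

Let $0<|t|<1$ and $\psi=1/(1-tz)$. The last column of $D^B_{n+1}[\phi;\psi]$ is $(t^n,\dots,t,1)^{\mathsf T}$. For $j=0,\dots,n-1$ in turn, subtract $t$ times row $j+1$ from row $j$. The last column becomes $(0,\dots,0,1)^{\mathsf T}$, and we obtain Heine's identity
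\[
D^B_{n+1}[\phi;\psi]=D_n[(1-tz)\phi].
\]
Here $J=[u\psi]_0=u(1/t)$. Proposition \ref{key}, applied in a smaller annulus if necessary, therefore gives
\[
L[(1-tz)\phi]=L[\phi]\exp\Big(-\sum_{k\ge1}\lambda_{-k}t^k\Big).
\]
Multiplying $\phi$ by $1-tz$ replaces $\lambda_k$ by $\lambda_k-t^k/k$ for $k\ge1$, so $E$ changes by the same factor. For the symbol $\phi_-$ the Toeplitz matrices are unitriangular, and $L=E=1$. By induction on the degree, $L[\phi_-P]=E[\phi_-P]$ for every polynomial $P$ with $P(0)=1$ and no zeros in $|z|\le1$.

Now let $P_d$ be the Taylor polynomial of $\phi_+$ of degree $d$, and fix $R'\in(R,\rho)$. Then $P_d\to\phi_+$ uniformly on $|z|\le R'$. For large $d$, both $P_d$ and $1/P_d$ are therefore uniformly bounded on this disc. By Cauchy's inequality, the quantities \eqref{data} for the bulk and border symbol $\phi_-P_d$ are bounded independently of $d$. Thus \eqref{rate} gives
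\[
\big|D_n[\phi_-P_d]-E[\phi_-P_d]\big|\le Cr^{-2n},
\]
with $C$ independent of $n$ and $d$. Let $d\to\infty$ with $n$ fixed. The determinant tends to $D_n[\phi]$. Also $E[\phi_-P_d]\to E[\phi]$, because $\log P_d\to\log\phi_+$ uniformly on $\T$ and $\sum_{k\ge1}k|\lambda_{-k}|<\infty$. Hence $|D_n[\phi]-E[\phi]|\le Cr^{-2n}$, and $L[\phi]=E[\phi]$. \qed

\begin{thebibliography}{99}

\bibitem{BEGIL} Basor E., Ehrhardt T., Gharakhloo R., Its A., Li Y., Asymptotics of bordered Toeplitz determinants and next-to-diagonal Ising correlations, \emph{J. Stat. Phys.} \textbf{187} (2022), 4, arXiv:2011.14561.

\bibitem{BH} Basor E., Helton J.W., A new proof of the Szeg\H{o} limit theorem and new results for Toeplitz operators with discontinuous symbol, \emph{J. Operator Theory} \textbf{3} (1980), 23--39.

\bibitem{BW} Basor E., Widom H., On a Toeplitz determinant identity of Borodin and Okounkov, \emph{Integral Equations Operator Theory} \textbf{37} (2000), 397--401, arXiv:math/9909010.

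\bibitem{BS} B\"ottcher A., Silbermann B., \emph{Analysis of Toeplitz operators}, 2nd ed., Springer, Berlin, 2006.

\bibitem{DIK} Deift P., Its A., Krasovsky I., Toeplitz matrices and Toeplitz determinants under the impetus of the Ising model: some history and some recent results, \emph{Comm. Pure Appl. Math.} \textbf{66} (2013), 1360--1438, arXiv:1207.4990.

\bibitem{G} Gharakhloo R., Strong Szeg\H{o} limit theorems for multi-bordered, framed, and multi-framed Toeplitz determinants, \emph{SIGMA} \textbf{20} (2024), 062, arXiv:2309.14695.

\bibitem{KR} Klich I., Rajagopal R., An elementary approach to the Szeg\H{o} theorems, arXiv:2610.12724.

\bibitem{P} Petrov L., A Borodin--Okounkov--Geronimo--Case identity for tilted Toeplitz minors, arXiv:2605.24976.

\bibitem{Sz} Szeg\H{o} G., On certain Hermitian forms associated with the Fourier series of a positive function, \emph{Comm. S\'em. Math. Univ. Lund} (1952), Tome Suppl\'ementaire, 228--238.

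\bibitem{TW} Tracy C.A., Widom H., On the limit of some Toeplitz-like determinants, \emph{SIAM J. Matrix Anal. Appl.} \textbf{23} (2002), 1194--1196, arXiv:math/0107118.

\end{thebibliography}

\end{document}
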